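\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
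\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dens}{{\rm dens}\,}
\newcommand{\supp}{{\rm supp}\,}

\begin{document}
\title[Spaces without uncountable equilateral sets]{On Banach spaces without\\ uncountable equilateral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Equilateral sets, non-separable Hilbert spaces, renormings, stable Banach spaces, Erd\H{o}s--Rado theorem}
\subjclass[2020]{46B20, 46B26 (primary), and 46B03, 03E02 (secondary)}

\begin{abstract} We first show, in ZFC, that the Hilbert space $\ell_2(\omega_1)$, and even $\ell_2(\cc)$, has an equivalent norm in which every equilateral set is countable. The norm is real-analytic and arbitrarily close to the original one. For $\ell_2(\omega_1)$, a renorming without uncountable equilateral sets was previously known under additional set-theoretic axioms.

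Our main result (Theorem B) determines how far this phenomenon extends. If $X$ is $c_0(\Gamma)$ or a stable WLD Banach space, for instance a Hilbert space, then $X$ has an equivalent norm without uncountable equilateral sets if and only if $\dens X\leq 2^{\cc}$. In particular, the cardinal $(2^{\cc})^+$ given by the Erd\H{o}s--Rado theorem is the least density that forces a Banach space to contain an uncountable equilateral set.
\end{abstract}
\maketitle

\section{Introduction}
A subset of a normed space is \emph{equilateral} if all distances between its distinct points are equal. Such sets are the simplest metric substitute for orthonormal systems, and their possible size has been investigated in many settings: finite-dimensional spaces \cite{Petty, Brass, Dekster}, renormings of $\ell_1$ \cite{Terenzi1, Terenzi2, KW}, spaces containing $c_0$ \cite{MV1}, uniformly smooth spaces \cite{FOSS}, $C(K)$ spaces \cite{MV2, Kos1}, Hilbert generated spaces \cite{KR}. They are also closely related to separated subsets of the unit sphere \cite{HKR, Kos2}.\smallskip

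This note deals with uncountable equilateral sets. Two natural reasons for a Banach space to contain one come to mind: the space may be very large, or its geometry may be very regular. This suggests the following informal question.
\begin{center}\emph{What forces a Banach space to contain an uncountable equilateral set?}
\end{center}

Size is certainly enough. As Terenzi observed \cite{Terenzi2}, the Erd\H{o}s--Rado theorem produces an equilateral set of cardinality $\cc^+$ in every Banach space of density larger than $2^{\cc}$. Non-separability is not enough. Koszmider gave a consistent counterexample of the form $C(K)$ in \cite{Kos1}, and ZFC counterexamples were later found by Koszmider \cite{Kos2} and by Koszmider and Wark \cite{KW}. These ZFC examples have density $\cc$ and $w^*$-separable dual, so they are far from being reflexive.

As for regularity, every infinite-dimensional uniformly smooth space contains an infinite equilateral set \cite{FOSS}, and the unit sphere of every non-separable reflexive space contains an uncountable $(1+\e)$-separated set for some $\e>0$ \cite{HKR}. On the other hand, Koszmider and Ryduchowski \cite{KR} constructed a renorming of $\ell_2(\omega_1)$ without uncountable equilateral sets, assuming that there is a non-meagre set of reals of cardinality $\omega_1$. This assumption follows from the Continuum Hypothesis and fails under Martin's Axiom with $\cc>\omega_1$. These results leave two questions open.

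\begin{problem}\label{Problem} (i) Is there, in ZFC, a non-separable reflexive space, or even a renorming of a non-separable Hilbert space, without uncountable equilateral sets?

(ii) What is the least cardinal $\kappa$ such that every Banach space of density at least $\kappa$ contains an uncountable equilateral set?
\end{problem}

We answer both. No axiom beyond ZFC is used in the paper. Our first result settles (i).

\begin{theoremA} Let $|\Gamma|\leq\cc$, $1<p<\infty$ and $\e>0$. Then $\ell_p(\Gamma)$ has a $(1+\e)$-equivalent norm without uncountable equilateral sets. For $p=2$ the norm is an average of countably many Hilbert norms, and it is real-analytic, uniformly convex and uniformly smooth.
\end{theoremA}

The proof is in Section \ref{Sec: Th A}, and its idea comes from the work of H\'ajek and Russo on dense subspaces \cite{HR}. Building on Klee's overcomplete sequences \cite{Klee}, they attach to each basis vector $e_\alpha$ its own point $(q_\alpha^j)_{j=0}^\infty$ of the moment curve. Since Vandermonde matrices are invertible, countably many functionals then separate the points of a dense subspace of a non-separable space. No sequence of functionals can do this on all of $\ell_2(\omega_1)$. We therefore apply the same weights to the \emph{squares} of the coordinates, and obtain countably many Hilbert norms whose values at $x$ determine every $|x(\alpha)|$.\smallskip

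The parameters $q_\alpha$ are real numbers, so this construction stops at the continuum. The following notion, due to Krivine and Maurey \cite{KM}, explains the obstruction and also shows a way around it.

\begin{definition}\label{def: stable} A bounded function $\p\colon E\times E\to\R$ is \emph{stable} if
$$\lim_{x,\U}\lim_{y,\V}\p(x,y)=\lim_{y,\V}\lim_{x,\U}\p(x,y)$$
for all ultrafilters $\U$ and $\V$ on $E$. A bounded subset of a normed space is \emph{stable} if its distance function is stable. A Banach space, or its norm, is \emph{stable} if all its bounded subsets are.
\end{definition}

The spaces $L_p(\mu)$, $1\leq p<\infty$, are stable, and so is the norm of Theorem A. Among stable norms the bound $\cc$ is optimal (Theorem \ref{Th: stable large}). If stability is given up, one can go exactly one exponential further. This is our main result; WLD spaces, which include all reflexive ones, are recalled in Section \ref{Sec: WLD}.

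\begin{theoremB} Let $X$ be either $c_0(\Gamma)$ or a stable WLD Banach space. Then $X$ has an equivalent norm without uncountable equilateral sets if and only if $\dens X\leq2^{\cc}$. In that case, the norm can be chosen $(1+\e)$-equivalent to the original one, for every $\e>0$.
\end{theoremB}

Thus the answer to Problem \ref{Problem}(ii) is $(2^{\cc})^+$, and it does not change if only renormings of Hilbert spaces are considered. To the best of our knowledge, no space of density larger than $\cc$ without uncountable equilateral sets was known before. Theorem B also shows that the theorem of Mercourakis and Vassiliadis \cite{MV1}, by which every renorming of $c_0$ contains an infinite equilateral set, has no analogue for $c_0(\omega_1)$. We deduce Theorem B in Section \ref{Sec: large} from the next result, which is proved in Section \ref{Sec: Th C}.

\begin{theoremC} Let $|\Gamma|\leq2^{\cc}$ and $\e>0$. Then $c_0(\Gamma)$ has a $(1+\e)$-equivalent norm in which every bounded stable set is separable.
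\end{theoremC}

Here we follow the scheme of \cite[\S 4]{HR}, which goes back to \cite{HKR}: real parameters are put in general position, and the $\Delta$-system lemma reduces an uncountable family to finite configurations, where general position forbids a coincidence. Our parameters are attached to finite subsets of $\Gamma$ rather than to its points, and general position means algebraic independence. No enumeration of the dual is involved, which is why the Continuum Hypothesis is not needed. The parameters are distributed according to a variant of Sierpi\'nski's colouring \cite{Sierpinski}. Norms defined through coloured finite sets have a long history; see \cite{ShSt, Wark, KR}, and \cite{BMR} for recent work on non-separable combinatorial spaces.\smallskip

We close the introduction with the limits of our results. Some assumption on $X$ is needed in Theorem B: by a theorem of Partington \cite{Partington}, every renorming of $\ell_\infty/c_0$ contains an isometric copy of $\ell_\infty$, hence an equilateral set of cardinality $\cc$. We do not know whether stability can be dropped, for instance whether Theorem B holds for all reflexive spaces. Nor do we know whether $\ell_2(\cc^+)$ has a $C^2$-smooth equivalent norm without uncountable equilateral sets.

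\section{Preliminaries}
All spaces are real. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $\cc$ stands for the cardinality of the continuum. Two norms are \emph{$(1+\e)$-equivalent} if, after rescaling one of them, $\|\cdot\|\leq\nn{\cdot}\leq(1+\e)\|\cdot\|$. The support $\supp x$ of a vector $x\in c_0(\Gamma)$ is countable, so a subset of $c_0(\Gamma)$ is separable exactly when the union of the supports of its elements is countable. Equilateral sets are bounded, and the uncountable ones are non-separable.

An ultrafilter on $\omega_1$ is \emph{uniform} if it contains all co-countable sets. Every decreasing sequence of uncountable subsets of $\omega_1$ is contained in a uniform ultrafilter. When we pass to an uncountable subsequence of an $\omega_1$-sequence, we reindex it increasingly by $\omega_1$.

\subsection{WLD Banach spaces}\label{Sec: WLD}
A Banach space $X$ is \emph{weakly Lindel\"of determined} (\emph{WLD}) if it has a Markushevich basis $\{e_\alpha;e_\alpha^*\}_{\alpha\in\Gamma}$ such that each functional vanishes on all but countably many $e_\alpha$. Reflexive spaces and $L_1(\mu)$, for finite $\mu$, are WLD. We use two standard properties (see \cite[Chapter 5]{HMVZ}): closed subspaces of WLD spaces are WLD, and a WLD space whose points are separated by countably many functionals is separable.

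\begin{fact}\label{fact: WLD} Let $X$ be a WLD Banach space. There are a set $\Gamma$ with $|\Gamma|\leq\dens X$ and an injective operator $T\colon X\to c_0(\Gamma)$, $\|T\|\leq1$, that maps non-separable sets to non-separable sets.
\end{fact}
\begin{proof} Take a Markushevich basis with $\|e_\alpha^*\|=1$ and put $Tx:=(\langle e_\alpha^*,x\rangle)_{\alpha\in\Gamma}$. For countable $\Gamma_0\subseteq\Gamma$, the closed subspace $\{x\colon\supp Tx\subseteq\Gamma_0\}$ is separated by the functionals $e_\alpha^*$, $\alpha\in\Gamma_0$. Hence it is separable.
\end{proof}

\subsection{Stability}\label{Sec: stable}
The definition in \cite{KM} uses bounded sequences and ultrafilters on $\N$. It is equivalent to ours. Indeed, suppose that the left and right sides in Definition \ref{def: stable} are respectively smaller than $a$ and larger than $b$, where $a<b$; the opposite case is symmetric. Choose alternately points $x_n$ with $\lim_{y,\V}\p(x_n,y)<a$ and $y_n$ with $\lim_{x,\U}\p(x,y_n)>b$, in such a way that $\p(x_n,y_m)<a$ for $n\leq m$ and $\p(x_n,y_m)>b$ for $n>m$. Then the iterated limits along these sequences differ. In particular, stability is separably determined, and \cite{KM} gives the stability of $L_p(\mu)$ for every measure $\mu$ and $1\leq p<\infty$.

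The stable functions on $E\times E$ form a vector space, closed under uniform limits. The characteristic function of the diagonal is stable: either of its iterated limits equals $1$ if $\U$ and $\V$ are the same principal ultrafilter, and $0$ otherwise. Consequently, \emph{every equilateral set is stable}.

\subsection{Combinatorial tools}
We use Ramsey's theorem, the $\Delta$-system lemma, and the following case of the Erd\H{o}s--Rado theorem (see \cite[Chapter 9]{Jech}): if the pairs from a set of cardinality $(2^{\cc})^+$ are coloured with $\cc$ colours, then there is a homogeneous set of cardinality $\cc^+$.

We also need a Cantor set $P\subseteq[1/2,1]$ that is algebraically independent over $\Q$. Its existence goes back to von Neumann. It follows from Mycielski's theorem \cite[Theorem 19.1]{Kechris}, because the zero set of a non-zero polynomial is nowhere dense. The last tool is a standard thinning argument.

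\begin{lemma}\label{lemma: order} Let $(\alpha_1^\xi,\dots,\alpha_n^\xi)_{\xi<\omega_1}$ be tuples in a well-ordered set, with all entries distinct. After passing to an uncountable subsequence, each map $\xi\mapsto\alpha_l^\xi$ is increasing, and the relative order of the $2n$ points $\alpha_1^\xi,\dots,\alpha_n^\xi,\alpha_1^\eta,\dots,\alpha_n^\eta$ is the same for all $\xi<\eta$.
\end{lemma}
\begin{proof} We may assume that the entries are ordinals and that the order within each tuple does not depend on $\xi$. For $l=1,\dots,n$ in turn, let $\lambda_l$ be the least ordinal such that $\alpha_l^\xi<\lambda_l$ for uncountably many $\xi$, and discard the other indices. Then, for each $\mu<\lambda_l$, only countably many $\xi$ satisfy $\alpha_l^\xi\leq\mu$. So we can select a subsequence recursively in such a way that $\alpha_l^\eta$ exceeds every $\lambda_m<\lambda_l$ and every previously selected $\alpha_m^\xi<\lambda_l$. For $\xi<\eta$ we then have $\alpha_m^\xi<\alpha_l^\eta$ if and only if $\lambda_m\leq\lambda_l$.
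\end{proof}

\section{Spaces of density at most continuum}\label{Sec: Th A}
In this section we prove Theorem A. We begin with two elementary lemmata. The first one extends the invertibility of Vandermonde matrices, as used in \cite[\S 3]{HR}, from finite to absolutely summable combinations.

\begin{lemma}\label{lemma: moments} Let $(q_\alpha)_{\alpha\in\Gamma}$ be distinct points of $(0,1)$ and let $a\in\ell_1(\Gamma)$. If $\sum_\alpha a(\alpha)q_\alpha^j=0$ for every $j\in\N_0$, then $a=0$.
\end{lemma}
\begin{proof} We have $\sum_\alpha a(\alpha)f(q_\alpha)=0$ for every polynomial $f$. Given $\beta\in\Gamma$, take $f(t)=(1-(t-q_\beta)^2)^n$ and let $n\to\infty$. By dominated convergence, $a(\beta)=0$.
\end{proof}

\begin{lemma}\label{lemma: additive} Let $1<p<\infty$ and let $(y_n)$ be weakly null in $\ell_p(\Gamma)$. Then, for each $x\in\ell_p(\Gamma)$,
$$\|x+y_n\|^p-\|y_n\|^p\longrightarrow\|x\|^p.$$
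\end{lemma}
\begin{proof} This is clear for finitely supported $x$. The general case follows by approximation, as $\|\cdot\|^p$ is uniformly continuous on bounded sets.
\end{proof}

An asymptotic formula for the norm, combined with the equality case in a convexity inequality, is also what excludes equilateral sets in the renormings of $\ell_1$ from \cite{Terenzi1, KW}. Below, the relevant inequality is the strict concavity of $t\mapsto t^{1/p}$.

\begin{theorem}\label{Th: small} Let $|\Gamma|\leq\cc$, $1<p<\infty$ and $0<\e\leq1$. Fix distinct points $q_\alpha\in(0,1)$, $\alpha\in\Gamma$, and set, for $x\in\ell_p(\Gamma)$,
$$\|x\|_{(j)}:=\Big(\sum_{\alpha\in\Gamma}(1+\e q_\alpha^j)\,|x(\alpha)|^p\Big)^{1/p}\quad(j\in\N_0),\qquad \nn{x}:=\sum_{j=0}^\infty2^{-j-1}\|x\|_{(j)}.$$
Then $\nn{\cdot}$ is a stable norm, $\|\cdot\|\leq\nn{\cdot}\leq(1+\e)\|\cdot\|$, and every equilateral set for $\nn{\cdot}$ is countable.
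\end{theorem}

\begin{proof} The estimates are obvious. Each $\|\cdot\|_{(j)}$ is isometric to the canonical norm by a diagonal operator. Hence it is stable and satisfies Lemma \ref{lemma: additive}. The series converges uniformly on bounded sets, so $\nn{\cdot}$ is stable as well.

Let $E$ be an infinite set with $\nn{x-y}=1$ for distinct $x,y\in E$. Call a pair $(z,t)$, where $z\in\ell_p(\Gamma)$ and $t=(t_j)_{j=0}^\infty$, a \emph{limit} of $E$ if some injective sequence $(x_n)$ in $E$ satisfies
$$x_n\to z\ \text{ weakly}\qquad\text{and}\qquad\|x_n-z\|_{(j)}^p\to t_j\quad(j\in\N_0).$$
By reflexivity and diagonalisation, every injective sequence in $E$ has a subsequence that defines a limit.

\begin{claim}\label{claim: unique} The set $E$ has exactly one limit.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: unique}] Let $(z,t)$ and $(z',t')$ be limits, defined by $(x_n)$ and $(y_m)$. For fixed $n$, we have $\nn{x_n-y_m}=1$ for all but at most one $m$. We let $m\to\infty$ and then $n\to\infty$. Two applications of Lemma \ref{lemma: additive}, with dominated convergence in $j$, give
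\begin{equation}\label{eq: cross}
\sum_{j=0}^\infty2^{-j-1}\big(t_j+t_j'+\|z-z'\|_{(j)}^p\big)^{1/p}=1.
\end{equation}
The same formula applies when the two sequences coincide, so that
\begin{equation}\label{eq: within}
\sum_{j=0}^\infty2^{-j-1}(2t_j)^{1/p}=1=\sum_{j=0}^\infty2^{-j-1}(2t_j')^{1/p}.
\end{equation}
On the other hand, for each $j$,
$$\big(t_j+t_j'+\|z-z'\|_{(j)}^p\big)^{1/p}\geq(t_j+t_j')^{1/p}\geq\frac{(2t_j)^{1/p}+(2t_j')^{1/p}}{2}.$$
By \eqref{eq: cross} and \eqref{eq: within}, all these inequalities are equalities. The first one yields $z=z'$ and the second one, by strict concavity, $t_j=t_j'$.
\end{proof}

Let $(z,t)$ be the limit of $E$. For each $j$ and $\delta>0$, only finitely many $x\in E$ satisfy $\big|\|x-z\|_{(j)}^p-t_j\big|\geq\delta$, since otherwise we could extract a second limit. Therefore, the set
$$E_0:=\{x\in E\colon\|x-z\|_{(j)}^p=t_j\text{ for every }j\in\N_0\}$$
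has countable complement in $E$.

Take $x,y\in E_0$ and put $a(\alpha):=|x(\alpha)-z(\alpha)|^p-|y(\alpha)-z(\alpha)|^p$. Then $a\in\ell_1(\Gamma)$ and $\sum_\alpha(1+\e q_\alpha^j)a(\alpha)=0$ for all $j\in\N_0$. The case $j=0$ shows that $\sum_\alpha a(\alpha)=0$, whence $\sum_\alpha a(\alpha)q_\alpha^j=0$ for all $j$. By Lemma \ref{lemma: moments}, $a=0$. Thus all the vectors $x-z$, $x\in E_0$, have the same countable support. It follows that $E_0$ is separable, hence countable, and so is $E$.
\end{proof}

To complete the proof of Theorem A, it remains to check the geometric properties of the norm.

\begin{fact}\label{fact: geometry} For $p=2$, the norm of Theorem \ref{Th: small} is real-analytic away from the origin, uniformly smooth and uniformly convex.
\end{fact}
\begin{proof} Extend the quadratic form $Q_j:=\|\cdot\|_{(j)}^2$ to a polynomial on the complexification. If $x$ is real, $\|x\|=1$, and $h$ is complex with $\|h\|<1/10$, then $1\leq Q_j(x)\leq2$ and $|Q_j(x+h)-Q_j(x)|<1/2$. So the principal square roots of the $Q_j$ are holomorphic and uniformly bounded on this complex ball. Hence $\nn{\cdot}$ is real-analytic and, by the Cauchy estimates, its second derivative is uniformly bounded near the unit sphere. This gives uniform smoothness.

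For uniform convexity, it is enough that $\nn{\cdot}$ is the sum of an equivalent uniformly convex norm $|\cdot|$ and a seminorm. Indeed, let $\nn{x_n}=\nn{y_n}=1$ and $\nn{x_n+y_n}\to2$. Then $|x_n|+|y_n|-|x_n+y_n|\to0$, so $x_n/|x_n|-y_n/|y_n|\to0$. Applying $\nn{\cdot}$ we get $|x_n|-|y_n|\to0$, and thus $x_n-y_n\to0$.
\end{proof}

For infinite $\Gamma$, this space does contain infinite equilateral sets, by \cite{FOSS}. Note also that its canonical basis is $1$-unconditional. Hence even an uncountable Auerbach basis in a uniformly convex and uniformly smooth space does not guarantee an uncountable equilateral set.

\section{Unstable sets in $c_0(\Gamma)$}\label{Sec: Th C}
This section is devoted to Theorem C. It suffices to prove it for one set of cardinality $2^{\cc}$, which we now describe. Let $C$ be the Cantor set, equipped with a well-ordering $\prec$, and let $\Gamma:=\{0,1\}^C$, equipped with a well-ordering $<$. For distinct $\alpha,\beta\in\Gamma$, let $\Delta(\alpha,\beta)$ be the $\prec$-least $d\in C$ with $\alpha(d)\neq\beta(d)$. We colour the pairs from $\Gamma$ by points of the compact space $D:=C\times\{0,1\}$, setting
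$$c(\alpha,\beta):=\big(\Delta(\alpha,\beta),\ \alpha(\Delta(\alpha,\beta))\big)\qquad(\alpha<\beta).$$

Two lemmata precede the construction. The first one says that on every uncountable set the colouring is asymmetric and takes many values, and that both features survive limits.

\begin{lemma}\label{lemma: colouring} Let $(\beta_\xi)_{\xi<\omega_1}$ be an increasing sequence in $\Gamma$. There are uncountable sets $U_i\subseteq\omega_1$ $(i\in\N)$ and closed sets $D_{ij}\subseteq D$ $(i\neq j)$ such that:
\begin{itemize}
\item[(i)] $c(\beta_\xi,\beta_\eta)\in D_{ij}$ whenever $\xi\in U_i$, $\eta\in U_j$ and $\xi<\eta$;
\item[(ii)] $D_{ij}\cap D_{ji}=\emptyset$;
\item[(iii)] $D_{ij}\cap D_{kl}=\emptyset$ whenever $i<j$, $k<l$ and $i\neq k$.
\end{itemize}
\end{lemma}
\begin{proof} Say that $U\subseteq\omega_1$ \emph{splits at} $d\in C$ if it has uncountable subsets $U'$ and $U''$ such that all the $\beta_\xi$, $\xi\in U'\cup U''$, agree below $d$, while $\beta_\xi(d)=0$ for $\xi\in U'$ and $\beta_\xi(d)=1$ for $\xi\in U''$.

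Suppose first that every uncountable set splits. Put $V_0:=\omega_1$ and split $V_{i-1}$ at some $d_i$, with $U_i$ in the role of $U'$ and $V_i$ in that of $U''$. Then $d_1\prec d_2\prec\dots$, and for $i<j$ we may take $D_{ij}:=\{(d_i,0)\}$ and $D_{ji}:=\{(d_i,1)\}$.

Suppose now that some uncountable set $U$ does not split. We define $\beta^*\in\Gamma$ by recursion along $\prec$. If possible, we choose $\beta^*(d)$ so that uncountably many $\beta_\xi$, $\xi\in U$, agree with $\beta^*$ up to and including $d$; otherwise we put $\beta^*(d):=0$. Discarding at most one index, we can define $d_\xi:=\Delta(\beta_\xi,\beta^*)$ for $\xi\in U$. If $d_\xi=d$ for uncountably many $\xi$, the choice of $\beta^*(d)$ would make $U$ split at $d$. So $\xi\mapsto d_\xi$ is countable-to-one. By Lemma \ref{lemma: order}, we can shrink $U$ to an uncountable set on which this map is strictly $\prec$-increasing. For $\xi<\eta$ in $U$, we then have
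$$c(\beta_\xi,\beta_\eta)=(d_\xi,\beta_\xi(d_\xi))=:\tau_\xi.$$
The points $\tau_\xi$ are distinct, so they have infinitely many condensation points. Hence there are pairwise disjoint closed sets $D_i\subseteq D$ such that each $U_i:=\{\xi\in U\colon\tau_\xi\in D_i\}$ is uncountable. It remains to put $D_{ij}:=D_i$ for all $j\neq i$.
\end{proof}

The second lemma is the general position argument.

\begin{lemma}\label{lemma: algebraic} Let $\F$ be a subfield of $\R$ and let $W\subseteq\R$ be algebraically independent over $\F$. For $i<j$ in $\N$, let $u_{ij}\in W$ and $v_{ij}\in\F\setminus\{0\}$, and assume that $u_{ij}\neq u_{kl}$ whenever $i\neq k$. Then there are no positive numbers $s_i,t_i$ $(i\in\N)$ such that
\begin{equation}\label{eq: tie}
(s_i+s_j)\,v_{ij}=(t_i+t_j)\,u_{ij}\qquad(i<j).
\end{equation}
\end{lemma}
\begin{proof} Assume that such numbers exist, and note that \eqref{eq: tie} gives $u_{ij}\in\F(s_i,t_i,s_j,t_j)$. By Ramsey's theorem for triples, we may assume that either $u_{ij}\neq u_{ik}$ for all $i<j<k$, or $u_{ij}=u_{ik}$ for all $i<j<k$.

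In the first case the $u_{ij}$ are pairwise distinct. The $15$ numbers $u_{ij}$ with $i<j\leq6$ are then algebraically independent over $\F$ and belong to $\F(s_1,t_1,\dots,s_6,t_6)$. This field has transcendence degree at most $12$ over $\F$, a contradiction.

In the second case $u_{ij}=u_i$, where the $u_i$ are pairwise distinct. For $j\geq3$, the equations \eqref{eq: tie} with $i=1,2$ form a linear system in the unknowns $s_j,t_j$. Its determinant is $u_1v_{2j}-u_2v_{1j}$, which is non-zero because $u_1$ and $u_2$ are algebraically independent over $\F$. Therefore all the $s_j$ and $t_j$ belong to $\F(s_1,t_1,u_1,s_2,t_2,u_2)$, and so do all the $u_i$. This is impossible, since that field has finite transcendence degree over $\F$.
\end{proof}

We can now prove Theorem C, in the following form.

\begin{theorem}\label{Th: unstable} Let $\e\in(0,1)$ be rational. There is a norm $\nn{\cdot}$ on $c_0(\Gamma)$, with
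$$(1+\e)^{-1}\|\cdot\|_\infty\leq\nn{\cdot}\leq\|\cdot\|_\infty,$$
for which no bounded non-separable set is stable. The canonical basis is $1$-unconditional for this norm.
\end{theorem}

\begin{proof} Choose pairwise disjoint Cantor sets $P_k$ $(k\geq2)$ inside an algebraically independent Cantor set $P\subseteq[1/2,1]$, and put
$$W_k:=\{k+\e(1-4^{-k}r)\colon r\in P_k\}.$$
These Cantor sets are pairwise disjoint and, as $\e$ is rational, their union is algebraically independent over $\Q$. Fix homeomorphisms $h_k\colon D^{k(k-1)/2}\to W_k$. To each set $F=\{\alpha_1<\dots<\alpha_k\}\subseteq\Gamma$ with $k\geq2$, we attach the weight
$$w(F):=h_k\big((c(\alpha_l,\alpha_m))_{1\leq l<m\leq k}\big).$$
We also put $w(\emptyset):=0$ and $w(\{\alpha\}):=1+3\e/4$. In all cases, if $|F|=k$, then
$$k+\e(1-4^{-k})\leq w(F)\leq k+\e\big(1-\tfrac12 4^{-k}\big).$$
Consequently, for $\alpha\in F$ and $\beta\notin F$,
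\begin{equation}\label{eq: increments}
w(F)-w(F\setminus\{\alpha\})>1,
\end{equation}
\begin{equation}\label{eq: concave}
2w(F)-w(F\cup\{\beta\})-w(F\setminus\{\alpha\})\geq\e4^{-k}\big(-2+\tfrac18+2\big)=\tfrac{\e}{8}\,4^{-k}.
\end{equation}

For $y\in c_0(\Gamma)$, write $|y|(F):=\sum_{\alpha\in F}|y(\alpha)|$ and define
$$\nn{y}:=\sup\left\{\frac{|y|(F)}{w(F)}\colon F\subseteq\Gamma\text{ finite and non-empty}\right\}.$$
This norm is clearly $1$-unconditional, and it satisfies the stated estimates because $|F|\leq w(F)\leq|F|+\e$. A set $F$ at which the supremum is attained will be called \emph{norming} for $y$. We first observe that a norming set collects the largest coordinates of $y$, and that these are separated from the others by a gap.

\begin{fact}\label{fact: norming} Every $y\neq0$ has a norming set. If $F$ is norming for $y$, $\alpha\in F$ and $\beta\notin F$, then
$$|y(\alpha)|>\nn{y}\qquad\text{and}\qquad|y(\alpha)|-|y(\beta)|\geq\tfrac{\e}{8}\,4^{-|F|}\,\nn{y}.$$
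\end{fact}
\begin{proof}[Proof of Fact \ref{fact: norming}] We may assume that $\nn{y}=1$. Suppose that $\rho:=|y|(F)/w(F)>1/2$ and that $|y(\alpha)|\leq1/2$ for some $\alpha\in F$. By \eqref{eq: increments},
$$|y|(F\setminus\{\alpha\})>\rho\,(w(F)-1)>\rho\,w(F\setminus\{\alpha\}).$$
So $F\setminus\{\alpha\}$ is non-empty and gives a larger quotient. Hence the supremum is a maximum over the subsets of the finite set $\{\alpha\colon|y(\alpha)|>1/2\}$.

If $F$ is norming, then $|y|(F)=w(F)$, while $|y|(G)\leq w(G)$ for every finite $G$. Therefore
$$|y(\alpha)|\geq w(F)-w(F\setminus\{\alpha\})\qquad\text{and}\qquad|y(\beta)|\leq w(F\cup\{\beta\})-w(F).$$
Both assertions now follow from \eqref{eq: increments} and \eqref{eq: concave}.
\end{proof}

Assume, towards a contradiction, that $E\subseteq c_0(\Gamma)$ is bounded, non-separable and stable for $\nn{\cdot}$. We recursively choose $x_\xi\in E$ $(\xi<\omega_1)$ such that $x_\xi$ is non-zero at some coordinate outside $\bigcup_{\zeta<\xi}\supp x_\zeta$. Passing to an uncountable subsequence, we can assume that all these coordinates have modulus at least some $\delta>0$. Then
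\begin{equation}\label{eq: separated}
\nn{x_\xi-x_\eta}\geq\delta/2\qquad(\xi<\eta).
\end{equation}

We apply the $\Delta$-system lemma to the finite sets $\{\alpha\colon|x_\xi(\alpha)|\geq\delta/4\}$. After a further refinement, they have the form $R\cup T_\xi$, where the $T_\xi$ are disjoint from $R$, pairwise disjoint, and of the same cardinality $n$. As $R$ is finite, we can also assume that $|x_\xi-x_\eta|\leq\delta/2$ on $R$. Then $|x_\xi-x_\eta|\leq\delta/2$ outside $T_\xi\cup T_\eta$. By \eqref{eq: separated} and Fact \ref{fact: norming}, every norming set for $x_\xi-x_\eta$ $(\xi\neq\eta)$ is contained in $T_\xi\cup T_\eta$. In particular, $n\geq1$.

Enumerate $T_\xi=\{\alpha_1^\xi,\dots,\alpha_n^\xi\}$ in such a way that the numbers $a_\xi(l):=|x_\xi(\alpha_l^\xi)|$ satisfy $a_\xi(1)\geq\dots\geq a_\xi(n)$, and put $\theta:=\e\delta\,4^{-2n}/32$. By one last refinement, we arrange that:
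\begin{itemize}
\item[(a)] $|a_\xi(l)-a_\eta(l)|<\theta$ for all $\xi,\eta$ and $l$;
\item[(b)] $x_\xi$ vanishes on $T_\eta$ whenever $\xi<\eta$;
\item[(c)] the tuples $(\alpha_1^\xi,\dots,\alpha_n^\xi)$ satisfy the conclusion of Lemma \ref{lemma: order}.
\end{itemize}
Here (b) is obtained recursively, since a countable set meets only countably many $T_\eta$. For $\xi<\eta$ and $1\leq g\leq n$, we set
$$e(\xi,\eta):=|x_\eta|(T_\xi),\qquad\sigma_g(\xi):=\sum_{l=1}^ga_\xi(l),\qquad F_g(\xi,\eta):=\{\alpha_l^\xi,\alpha_l^\eta\colon l\leq g\}.$$

\begin{claim}\label{claim: formula} If $\xi<\eta$ and $e(\xi,\eta)<\theta$, then there is $g\leq n$ such that
$$\big|\,\nn{x_\xi-x_\eta}\cdot w(F_g(\xi,\eta))-\sigma_g(\xi)-\sigma_g(\eta)\big|\leq e(\xi,\eta).$$
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: formula}] Let $y:=x_\xi-x_\eta$ and let $F\subseteq T_\xi\cup T_\eta$ be norming for $y$. By Fact \ref{fact: norming} and \eqref{eq: separated}, the values of $|y|$ on $F$ exceed those outside $F$ by at least $2\theta$. We have $|y(\alpha_l^\eta)|=a_\eta(l)$ by (b), and $\sum_l\big||y(\alpha_l^\xi)|-a_\xi(l)\big|\leq e(\xi,\eta)$. In view of (a), the numbers $|y(\alpha_l^\xi)|$ and $|y(\alpha_l^\eta)|$ differ by less than $2\theta$. So $\alpha_l^\xi\in F$ if and only if $\alpha_l^\eta\in F$. Since $a_\eta$ is non-increasing, the indices $l$ for which this happens form an initial segment. Thus $F=F_g(\xi,\eta)$ for some $g$, and the estimate follows from $\nn{y}\,w(F)=|y|(F)$.
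\end{proof}

By (c), the sequence $\beta_\xi:=\alpha_1^\xi$ is increasing, and the points $\beta_\xi<\beta_\eta$ occupy the same two positions in $F_g(\xi,\eta)$ for all $\xi<\eta$. Composing $h_{2g}^{-1}$ with the corresponding coordinate projection, we get a continuous map $\pi_g\colon W_{2g}\to D$ such that
\begin{equation}\label{eq: decode}
\pi_g\big(w(F_g(\xi,\eta))\big)=c(\beta_\xi,\beta_\eta)\qquad(\xi<\eta).
\end{equation}

Let $U_i$ and $D_{ij}$ be given by Lemma \ref{lemma: colouring} for the sequence $(\beta_\xi)$. For each $i$, choose a decreasing sequence of uncountable subsets of $U_i$ such that, on the $k$-th of them, the cardinality of $\{\alpha\colon|x_\xi(\alpha)|\geq1/k\}$ does not depend on $\xi$. Let $\U_i$ be a uniform ultrafilter containing these sets. For a function $f$ from the pairs $\xi<\eta$ into a compact space, write
$$L_{ij}f:=\lim_{\xi,\U_i}\lim_{\eta,\U_j}f(\xi,\eta).$$
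This is the limit along the product ultrafilter $\U_i\otimes\U_j$, which contains the set of pairs $\xi<\eta$ with $\xi\in U_i$ and $\eta\in U_j$. Finally, put
$$N_{ij}:=L_{ij}\nn{x_\xi-x_\eta}\qquad\text{and}\qquad\sigma_g^i:=\lim_{\xi,\U_i}\sigma_g(\xi)>0.$$
The stability of $E$ means, in particular, that $N_{ij}=N_{ji}$.

\begin{claim}\label{claim: limits} For all $i\neq j$ there are $g=g_{ij}\leq n$ and $w_{ij}\in W_{2g}$ such that
$$N_{ij}=\frac{\sigma_g^i+\sigma_g^j}{w_{ij}}\qquad\text{and}\qquad\pi_g(w_{ij})\in D_{ij}.$$
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: limits}] Let $z$ be the pointwise limit of $x_\eta$ along $\U_j$. By the choice of $\U_j$, for each $k$ only finitely many coordinates of $z$ have modulus larger than $1/k$. So $z$ has countable support, and it vanishes on $T_\xi$ for all but countably many $\xi$. This shows that $L_{ij}e=0$.

Consequently, Claim \ref{claim: formula} applies to $\U_i\otimes\U_j$-almost all pairs, and one and the same $g$ works for almost all of them. Put $w_{ij}:=L_{ij}w(F_g(\xi,\eta))\in W_{2g}$. The formula for $N_{ij}$ is obtained by passing to the limit in Claim \ref{claim: formula}. The inclusion follows from \eqref{eq: decode} and Lemma \ref{lemma: colouring}(i), since $\pi_g$ is continuous and $D_{ij}$ is closed.
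\end{proof}

By Ramsey's theorem, we can pass to an infinite subset of $\N$ and assume that there are $g$ and $g'$ with $g_{ij}=g$ and $g_{ji}=g'$ for all $i<j$. The equality $N_{ij}=N_{ji}$ now reads
\begin{equation}\label{eq: final}
(\sigma_g^i+\sigma_g^j)\,w_{ji}=(\sigma_{g'}^i+\sigma_{g'}^j)\,w_{ij}\qquad(i<j).
\end{equation}

If $g=g'$, then $w_{ij}=w_{ji}$. So $\pi_g(w_{ij})\in D_{ij}\cap D_{ji}$, against Lemma \ref{lemma: colouring}(ii).

If $g\neq g'$, then $W_{2g}$ is algebraically independent over the field $\F:=\Q(W_{2g'})$. For $i<j$, put $u_{ij}:=w_{ij}\in W_{2g}$ and $v_{ij}:=w_{ji}\in\F\setminus\{0\}$. As $\pi_g(u_{ij})\in D_{ij}$, Lemma \ref{lemma: colouring}(iii) gives $u_{ij}\neq u_{kl}$ whenever $i\neq k$. But then \eqref{eq: final} contradicts Lemma \ref{lemma: algebraic}, with $s_i=\sigma_g^i$ and $t_i=\sigma_{g'}^i$. The proof is complete.
\end{proof}

\section{Large Banach spaces}\label{Sec: large}
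We finally derive Theorem B and some of its consequences. The point is that the difference of two stable functions is stable, so that a stable norm cannot compensate for the instability produced in the previous section.

\begin{theorem}\label{Th: transfer} Let $X$ be a stable Banach space and let $|\Gamma|\leq2^{\cc}$. Assume that $T\colon X\to c_0(\Gamma)$ is an injective operator that maps non-separable sets to non-separable sets, and let $\nn{\cdot}$ be a norm on $c_0(\Gamma)$ given by Theorem C. Then, for every $\e>0$, the equivalent norm
$$N(x):=\|x\|+\e\nn{Tx}\qquad(x\in X)$$
admits no uncountable equilateral set.
\end{theorem}
\begin{proof} Let $E$ be an equilateral set for $N$. The functions $N(x-y)$ and $\|x-y\|$ are both stable on $E\times E$, the former by Section \ref{Sec: stable} and the latter by assumption. Hence $\nn{Tx-Ty}$ is stable too. So $T(E)$ is a bounded stable set, and it is separable by Theorem C. Then $E$ is separable, and therefore countable.
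\end{proof}

\begin{proof}[Proof of Theorem B] Assume that $\dens X\leq2^{\cc}$. If $X=c_0(\Gamma)$, the norm of Theorem C works, because equilateral sets are bounded and stable. If $X$ is stable and WLD, we combine Fact \ref{fact: WLD} with Theorem \ref{Th: transfer}.

The converse is Terenzi's observation. If $\dens X>2^{\cc}$, take $(2^{\cc})^+$ points of $X$ and colour each pair by its distance, in any given norm. The Erd\H{o}s--Rado theorem yields an equilateral set of cardinality $\cc^+$.
\end{proof}

The converse gives more than an uncountable set. So the same threshold applies to a whole interval of cardinals, and Problem \ref{Problem}(ii) is the case $\lambda=\omega_1$ of the next corollary.

\begin{corollary} Let $\lambda$ be a cardinal with $\omega_1\leq\lambda\leq\cc^+$. For a cardinal $\kappa$, the following are equivalent:
\begin{itemize}
\item[(i)] every Banach space of density at least $\kappa$ contains an equilateral set of cardinality $\lambda$;
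\item[(ii)] every renorming of $\ell_2(\kappa)$ contains an equilateral set of cardinality $\lambda$;
\item[(iii)] $\kappa>2^{\cc}$.
\end{itemize}
\end{corollary}

The norm obtained on $\ell_2(2^{\cc})$, with $T$ the formal identity, is uniformly convex by the argument in Fact \ref{fact: geometry}, and its canonical basis is $1$-unconditional. Other classical spaces are covered as well.

\begin{corollary} Let $X$ be $\ell_p(\Gamma)$, or $L_p(\mu)$ with $\mu$ finite, where $1\leq p<\infty$. If $\dens X\leq2^{\cc}$, then for every $\e>0$ the space $X$ has a $(1+\e)$-equivalent norm without uncountable equilateral sets.
\end{corollary}
\begin{proof} All these spaces are stable, and they are WLD with the exception of $\ell_1(\Gamma)$. For the latter, apply Theorem \ref{Th: transfer} to the formal identity into $c_0(\Gamma)$.
\end{proof}

We end by showing that the passage to unstable norms was unavoidable beyond the continuum. The argument is the usual construction of an end-homogeneous sequence, followed by an application of stability.

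\begin{theorem}\label{Th: stable large} Every stable Banach space $X$ with $\dens X>\cc$ contains an uncountable equilateral set.
\end{theorem}
\begin{proof} A set of cardinality at most $\cc$ has at most $\cc$ countable subsets, and each of them carries at most $\cc$ real functions. Thus, by a closure argument of length $\omega_1$, there is $M\subseteq X$ with $|M|\leq\cc$ and the following property: for every countable $Z\subseteq M$ and every $x\in X\setminus Z$, some $x'\in M\setminus Z$ satisfies $\|z-x'\|=\|z-x\|$ for all $z\in Z$. Fix $x\in X\setminus M$. We can recursively choose distinct points $x_\xi\in M$ $(\xi<\omega_1)$ such that
$$\|x_\xi-x_\eta\|=\|x_\xi-x\|=:r_\xi\qquad(\xi<\eta).$$

It suffices to show that $\xi\mapsto r_\xi$ is constant on an uncountable set. If not, we can assume that it is injective and bounded, in which case the $x_\xi$ form a bounded set. The numbers $r_\xi$ then have two distinct condensation points $r$ and $r'$. Take uniform ultrafilters $\U$ and $\V$ along which $r_\xi$ converges to $r$ and $r'$, respectively. We obtain
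$$\lim_{\xi,\U}\lim_{\eta,\V}\|x_\xi-x_\eta\|=r\neq r'=\lim_{\eta,\V}\lim_{\xi,\U}\|x_\xi-x_\eta\|,$$
which contradicts stability.
\end{proof}

Together with Theorem \ref{Th: small}, this gives the counterpart of Theorem B for stable norms.

\begin{corollary} Let $1<p<\infty$. Then $\ell_p(\Gamma)$ has an equivalent stable norm without uncountable equilateral sets if and only if $|\Gamma|\leq\cc$.
\end{corollary}

\end{document}
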